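# Diffusion waves and long tails for hyperbolic–parabolic conservation laws without smallness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of solutions of one-dimensional $n\times n$ systems of viscous conservation laws with a constant far field, with no restriction on the $L^1$ norm or the masses of the data. We prove optimal decay, convergence to Burgers diffusion waves of arbitrary mass, and the long-tail expansion of van Baalen, Popović and Wayne to every order, with explicit coefficients. The results apply to every $H^1$ solution of the Navier–Stokes–Fourier equations of an ideal gas whose data have a finite first moment. For the $p$-system we also find the exact threshold on the masses beyond which the series of tails diverges.

## 1. Introduction

Consider

$$u_t+F(u)_x=(B(u)u_x)_x,\qquad x\in\mathbb R,\quad u\in\mathbb R^n,\tag{1}$$

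with far field $u=0$. The viscosity matrix $B$ may be degenerate.

### 1.1 Previous results

*Small data, leading order.* Kawashima [6], Chern and Liu [3], Chern [2], and Liu and Zeng [12] proved that solutions approach a sum of heat and Burgers diffusion waves. The data must be small both in a Sobolev norm and in $L^1$ or a stronger weighted norm.

*Small data, higher orders.* For the $2\times2$ $p$-system, van Baalen, Popović and Wayne [1] found a hierarchy of corrections of size $t^{-1+2^{-\ell-1}}$, $\ell\ge1$, with algebraic tails. They expected the same for full gas dynamics and magnetohydrodynamics (MHD). Koike [8] proved pointwise remainder estimates. Li, Wang, Song and Xu [11] summed the hierarchy, with remainder $O(t^{-1}\log t)$. Both papers again concern small solutions of the $p$-system.

*Large data.* Kanel' [4] (barotropic gas) and Li and Liang [9] (ideal gas) proved convergence to the constant state, without a rate. Recently Li and Liu [10] obtained the optimal uniform rate $t^{-1/2}$ for large integrable perturbations of a weak viscous contact wave of the ideal gas. Their analysis also gives $L^2$ convergence and involves the two acoustic diffusion waves.

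Smallness in $L^1$ cannot be recovered by waiting, because the masses are conserved. In dimension at least two, low-frequency smallness can be removed by energy methods [15]. In dimension one the quadratic terms are critical.

### 1.2 Setting

Let $F,B$ be smooth on an open set $\mathcal O\ni0$, with $F(0)=0$. Suppose that after a linear change of variables $DF(0)=\operatorname{diag}(\lambda_i)$ is real. Writing $B(0)=(b_{ij})$, we have

$$\partial_tu_i+\lambda_i\partial_xu_i-\sum_jb_{ij}\partial_x^2u_j=-\partial_xN_i,\qquad N_i=q^i(u)+O(|u|^3+|u||u_x|),\tag{2}$$

where $q^i(u)=\sum_{j,k}q^i_{jk}u_ju_k$ and $q^i_{jk}=q^i_{kj}$. Write $i\sim j$ if $\lambda_i=\lambda_j$.

**Hypothesis (H).** Each $\mu_i:=b_{ii}$ is positive. If $\lambda_i$ is a multiple eigenvalue, then $b_{ij}=0$ for $j\sim i$, $j\ne i$, and $q^i_{jk}=0$ for $j\sim k\sim i$.

For a strictly hyperbolic system, (H) only says $\mu_i>0$. Genuine nonlinearity is not assumed.

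We prescribe the data $u_0$ at $t=1$. A different time origin changes the profiles below by $O(t^{-3/4})$ in $L^2$, which affects none of the statements.

**Definition.** A solution $u\in C([1,\infty);H^1)$ of (1), with values in a compact subset of $\mathcal O$, is *dissipative* if on some interval $[T_0,\infty)$ there are locally absolutely continuous functions $E,Y$ with

$$\|u_x\|_2^2\lesssim Y,\qquad E\simeq\|u\|_2^2+Y,\qquad Y\lesssim -E',\qquad Y'\le C\big(\|u\|_\infty^2+Y^{2/3}\big)Y.\tag{3}$$

These are the usual energy inequalities; Section 6 verifies them. Throughout, constants may depend on the solution but not on time.

**Diffusion waves.** Let $M_i=\int u_{0,i}$, $c_i=q^i_{ii}$ and $\kappa_i=-c_i/\mu_i$. Put $h_i(z)=(e^{\kappa_iz}-1)/\kappa_i$, with $h_i(z)=z$ if $\kappa_i=0$. Let

$$L_i=\partial_t+\lambda_i\partial_x-\mu_i\partial_x^2,\qquad G_i(x,t)=(4\pi\mu_it)^{-1/2}e^{-(x-\lambda_it)^2/(4\mu_it)},$$

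$$\Phi_i^0=h_i(M_i)\int_{-\infty}^xG_i(y,t)\,dy,\qquad \Theta_i=h_i^{-1}(\Phi_i^0),\qquad \theta_i=\partial_x\Theta_i .$$

Thus $\theta_i$ is the self-similar solution of $L_i\theta+c_i(\theta^2)_x=0$ with mass $M_i$.

**Tails.** For $\ell\ge1$ let $\gamma_\ell=2^{-\ell}$ and

$$\Psi^\pm_{i,\ell}=\int_0^\infty y^{\gamma_\ell-1}G_i(x\mp y,t)\,dy,\qquad \Lambda_{i,\ell}=\sum_\pm d^\pm_{i,\ell}\Psi^\pm_{i,\ell},\qquad \psi_{i,\ell}=\partial_x\big(e^{-\kappa_i\Theta_i}\Lambda_{i,\ell}\big).$$

The coefficients are defined recursively. Set $\omega_i^+=e^{\kappa_iM_i}$ and $\omega_i^-=1$. Set $p^{jk}_1=\theta_j\theta_k$, and $p^{jk}_\ell=\theta_j\psi_{k,\ell-1}+\theta_k\psi_{j,\ell-1}$ for $\ell\ge2$. Then

$$d^\pm_{i,\ell}=-\omega_i^\pm\sum_{\substack{j\sim k\\ \pm(\lambda_j-\lambda_i)>0}}q^i_{jk}\,|\lambda_j-\lambda_i|^{-\gamma_\ell}\int p^{jk}_\ell(x,1)\,dx.\tag{4}$$

They depend on the data only through the masses. The function $\psi_{i,\ell}$ equals $t^{-1+2^{-\ell-1}}$ times a profile in $z=(x-\lambda_it)/\sqrt t$. If $d^\pm_{i,\ell}\neq0$, this profile decays like $|z|^{-2+2^{-\ell}}$ as $z\to\pm\infty$.

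### 1.3 Results

**Theorem 1.** *Assume (H), and let $u$ be a dissipative solution.*

(a) $\|u(t)\|_{H^1}\to0$.

(b) *If $u_0\in L^1$, then $\|u\|_2\lesssim t^{-1/4}$, $\|u_x\|_2\lesssim t^{-3/4}$, and*
$$t^{\frac12(1-\frac1p)}\|u_i(t)-\theta_i(t)\|_p\to0\qquad(2\le p\le\infty).$$

(c) *If $(1+|x|)u_0\in L^1$, then for every $N\ge0$,*
$$\Big\|u_i(t)-\theta_i(t)-\sum_{\ell=1}^N\psi_{i,\ell}(t)\Big\|_2\le C_N\,t^{-\frac34+2^{-N-2}}.\tag{5}$$

Call (1) *of Kawashima type* (see [5, 7, 14]) if near $0$ there are coordinates $y=(y^I,y^{II})$, vanishing at $u=0$, in which it reads

$$A^0(y)y_t+A^1(y)y_x=\Big(0,\ \partial_x\big(b(y)y^{II}_x\big)+g(y)[y_x,y_x^{II}]\Big),\tag{6}$$

and the following conditions hold:

- $A^0$ is block diagonal, $A^0$ and $b$ are symmetric positive definite, $A^1$ is symmetric, and $g(y)$ is bilinear.
- The inviscid system has an entropy $\eta=\frac12y\cdot A^0(0)y+O(|y|^3)$.
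- No eigenvector of $A^0(0)^{-1}A^1(0)$ has $y^{II}=0$.

For such a system, take an $A^0(0)$-orthonormal eigenbasis that diagonalizes the viscous quadratic form on each eigenspace. The conditions on $b_{ij}$ in (H) then hold automatically.

The condition on $q$ holds for eigenvalues of constant multiplicity, by Boillat's theorem on linear degeneracy. By reflection symmetry it also holds for the double Alfvén speeds of MHD. So (H) covers viscous, heat-conducting, resistive planar MHD at every state, except those where the transverse field vanishes and the Alfvén and sound speeds coincide.

**Theorem 2.** *Theorem 1 applies to the global solutions in each of the following cases.*

(i) *The system is of Kawashima type and satisfies (H), and $\|u_0\|_{H^2}$ is below a constant depending only on the system. The $L^1$ norm and the masses are unrestricted.*

(ii) *The system is the Lagrangian Navier–Stokes–Fourier system with positive constants $R,c_v,\nu,k_0$,*
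$$v_t=\mathsf u_x,\qquad \mathsf u_t+P_x=\Big(\frac{\nu\mathsf u_x}{v}\Big)_x,\qquad \Big(c_v\vartheta+\frac{\mathsf u^2}2\Big)_t+(P\mathsf u)_x=\Big(\frac{k_0\vartheta_x+\nu\mathsf u\mathsf u_x}{v}\Big)_x,$$
*where $P=R\vartheta/v$. The data $(v_0-1,\mathsf u_0,\vartheta_0-1)\in H^1$ are of any size, with $\inf v_0>0$ and $\inf\vartheta_0>0$.*

*In either case, if $(1+|x|)u_0\in L^1$ and $u\in C([1,\infty);H^k)$ for all $k$, then for all $N,k\ge0$ and $2\le p\le\infty$,*

$$\Big\|\partial_x^k\Big(u_i-\theta_i-\sum_{\ell=1}^N\psi_{i,\ell}\Big)\Big\|_p\lesssim t^{-1+\frac1{2p}-\frac k2+2^{-N-2}}.\tag{7}$$

The third result concerns the $p$-system $v_t=\mathsf u_x$, $\mathsf u_t+P(v)_x=\nu(\mathsf u_x/v)_x$ near $(1,0)$. Let $\lambda=\sqrt{-P'(1)}>0$ and $u_{1,2}=\frac12(\mathsf u\pm\lambda(v-1))$.

**Theorem 3.** *Suppose $P''(1)M_1M_2\ne0$. Put*
$$z_i=-\frac{P''(1)M_i}{2\nu\lambda^2},\qquad \mathfrak f(z)=\frac z{1-e^{-z}}-1,\qquad \varrho=|\mathfrak f(z_1)\,\mathfrak f(-z_2)|.$$
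*No $\psi_{i,\ell}$ vanishes identically, so (5) is sharp for every $N$. For each fixed $t$, the series $\sum_\ell\psi_{i,\ell}(t)$ converges in $L^2$ if $\varrho<1$ and diverges if $\varrho>1$.*

For example, if $z_1=-z_2=z$, the series diverges for $z>1.5936\ldots$. Its convergence, noted in [1] for small data, therefore fails for large data in general.

**What is new.** To my knowledge, Theorem 1 is the first decay and diffusion-wave theorem for general systems (1) without $L^1$ smallness. For the ideal gas, parts (a) and (b) overlap with [10]. Part (c) is new for large data even for the $p$-system. For full gas dynamics and MHD it is new even for small data, and it confirms the expectation of [1]. We do not prove $L^1$ or pointwise remainder bounds, nor a logarithmic endpoint estimate as in [11].

**Method.** Energy alone controls all interactions between different families. This shows that the Cole–Hopf transform of each primitive solves a heat equation up to an $L^2$ error of size $1+\int^t s^{-1/2}E(s)\,ds$. Inserting this into the energy inequality forces the optimal rate. No Green's function for the system is used.

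Several ingredients have precedents.

- The functional in Lemma 4 is an $L^2$ version of Glimm's interaction potential. Li and Liu [10] use such a functional for the ideal gas, and bound primitives by an exponential transformation. The truncation that proves (a) is taken from their paper.
- Familywise Cole–Hopf transformations appear in [11], and correctors for cross-diffusion in [8, 11].
- Lemma 9 generalizes [1, Section 5].
- Sections 4 and 6 use variants of Schonbek's splitting [13].

We write $\mathcal D_i^T[f](t)=\int_T^tG_i(t-s)*f(s)\,ds$ and $\mathcal D_i=\mathcal D_i^1$. A bar denotes convolution in $x$ with a fixed Gaussian $\rho$ of unit mass. Recall that

$$\|f-\bar f\|_2+\|f-\bar f\|_\infty\lesssim\|f_x\|_2,\qquad \|f-\bar f\|_1\lesssim\|f_x\|_1 .$$

## 2. Interactions are controlled by the energy

By (3), $E$ is nonincreasing and $\int_T^\infty Y\lesssim E(T)$. Since $Y'\le CY$, we get $Y\to0$, and hence $\|u\|_\infty\to0$. We enlarge $T_0$ whenever necessary, so $\|u\|_\infty$ is as small as we wish. We also have $\|u\|_\infty^2\lesssim E$ and $\||u|^3\|_2\lesssim\|u\|_2^2\|u_x\|_2$.

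Write (2) as $\partial_tu_l+\partial_x(\lambda_lu_l+q^l(u))=\partial_xr_l$. Then $|r|\lesssim|u_x|+|u|^3$, so $\|r\|_2^2\lesssim Y$. Define

$$e_j=\sum_{l\sim j}u_l^2,\qquad X=\sum_{j\not\sim k}|u_ju_k| .$$

By (H), $q^l(u)=c_lu_l^2+q_l'+q_l''$, where each monomial of $q_l'$ has exactly one index $\sim l$ and each monomial of $q_l''$ has none. Multiplying by $2u_l$ and summing over $l\sim j$ gives

$$\partial_te_j+\partial_x(\lambda_je_j+\varphi_j)=m_j,\tag{8}$$

where

$$\varphi_j=\sum_{l\sim j}\Big(\tfrac43c_lu_l^3-2u_l(r_l-q_l')\Big),\qquad m_j=-2\sum_{l\sim j}\Big((r_l-q_l')\partial_xu_l+u_l\partial_xq_l''\Big).$$

The chain rule is valid because $u\in C_tH^1\cap C^1_tH^{-1}$. By inspection,

$$|\varphi_j|\lesssim|u|e_j+e_j^{1/2}|r|,\qquad |m_j|\lesssim|u_x|(X+|r|).\tag{9}$$

**Lemma 4.** *For $T\ge T_0$,*
$$\int_T^\infty\|X\|_2^2\,dt\lesssim E(T)^2,\qquad \int_T^\infty\!\!\int|u_x|(X+|r|)\,dx\,dt\lesssim E(T).$$

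*Proof.* For $\lambda_j>\lambda_k$ let $Q(t)=\iint_{x<y}e_j(x,t)e_k(y,t)\,dx\,dy$, so $0\le Q\lesssim E^2$. By (8),

$$Q'=-(\lambda_j-\lambda_k)\int e_je_k+\int(e_j\varphi_k-e_k\varphi_j)+O(E\|m\|_1).$$

By (9), the middle integrand is $O(\|u\|_\infty(X^2+X|r|))$. Sum over all such pairs, use $\sum_{j\not\sim k}e_je_k\simeq X^2$, and absorb the term $\|u\|_\infty X^2$. With $I=\int_T^t\|X\|_2^2<\infty$, Cauchy–Schwarz gives

$$I\lesssim E(T)^2+\big(E(T)+E(T)^{3/2}\big)I^{1/2}.$$

Since $E$ is bounded, the first estimate follows. The second follows from it by Cauchy–Schwarz. ∎

**Proof of Theorem 1(a).** Choose a smooth $\chi$ with $0\le\chi(s)\le s$, equal to $s$ on $[0,1]$ and constant on $[2,\infty)$. Put $\chi'_\varepsilon=\chi'(e_j/\varepsilon^2)$. Then

$$\frac d{dt}\int\varepsilon^2\chi(e_j/\varepsilon^2)=-2\sum_{l\sim j}\int\Big((r_l-q_l')\,\partial_x(\chi'_\varepsilon u_l)+\chi'_\varepsilon u_l\,\partial_xq_l''\Big).$$

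The term with $c_l$ has dropped out as an exact derivative, since $c_l\ne0$ implies $e_j=u_l^2$.

The integrand on the right is $O(|u_x|(X+|r|))$ uniformly in $\varepsilon$. It vanishes where $e_j>2\varepsilon^2$, and almost everywhere on $\{e_j=0\}$. By Lemma 4 and dominated convergence, its $L^1(\mathbb R\times(T_0,\infty))$ norm tends to zero with $\varepsilon$. So does $\int\varepsilon^2\chi(e_j(T_0)/\varepsilon^2)$.

For fixed $\varepsilon$ and large $t$, the truncated energy equals $\int e_j$, because $\|u\|_\infty\to0$. Hence $\int e_j\to0$ for every $j$, and $E\to0$. ∎

**Lemma 5.** *If $j\not\sim i$ and $t\ge T\ge T_0$, then*
$$\|\mathcal D_i^T[\bar e_j](t)\|_\infty\lesssim E(T),\qquad \|\mathcal D_i^T[\bar e_j](t)\|_2\lesssim(t-T)^{1/2}E(T).$$

*Proof.* Let $\zeta=(\lambda_i-\lambda_j)e_j-\varphi_j-\mu_i\partial_xe_j$. Then $L_ie_j=\zeta_x+m_j$, so

$$\partial_x\mathcal D_i^T[\bar\zeta](t)=\bar e_j(t)-G_i(t-T)*\bar e_j(T)-\mathcal D_i^T[\bar m_j](t).$$

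By Lemma 4, the right side has $L^1$ norm $O(E(T))$. Since $\mathcal D_i^T[\bar\zeta](t)\in L^1$, its supremum norm is $O(E(T))$.

By (9), Young's inequality and the smallness of $\|u\|_\infty$,

$$e_j\le\frac{2\zeta}{\lambda_i-\lambda_j}+C(|r|^2+|u_x|^2).$$

After mollification, the last term is at most $CY$. This proves the first bound. The second follows by interpolation with $\|\mathcal D_i^T[\bar e_j](t)\|_1\lesssim(t-T)E(T)$. ∎

## 3. The primitives

In Sections 3–5 we assume $u_0\in L^1$. Define

$$U(x,t)=\int_{-\infty}^xu_0-\int_1^t\big(F(u)-B(u)u_x\big)\,ds,$$

so that $U_x=u$. With $\alpha_{ij}=b_{ij}/(\lambda_j-\lambda_i)$ for $j\not\sim i$, put

$$W_i=\bar U_i+\sum_{j\not\sim i}\alpha_{ij}\bar u_j,\qquad w_i=\partial_xW_i .$$

On bounded time intervals, $W_i$ and all its $x$-derivatives are bounded. Also $w(1)\in L^1$, and

$$\|w\|_p\lesssim\|u\|_p,\qquad \|w-u\|_2+\|w-u\|_\infty+\|w_x\|_2\lesssim\|u_x\|_2.\tag{10}$$

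Equation (2) and (H) give

$$L_iU_i=\sum_{j\not\sim i}b_{ij}\partial_xu_j-N_i,\qquad L_iu_j=(\lambda_i-\lambda_j)\partial_xu_j+\partial_x\Big(\sum_kb_{jk}\partial_xu_k-\mu_i\partial_xu_j-N_j\Big).$$

The first-order terms cancel in $L_iW_i$, leaving

$$L_iW_i=-q^i(w)+f_i+\partial_xg_i,\qquad f_i=q^i(w)-\bar N_i-\sum_{j\not\sim i}\alpha_{ij}\partial_x\bar N_j,\tag{11}$$

where $g_i$ is a constant linear combination of the $\partial_x\bar u_k$. We have

$$\begin{gathered}\|g_i\|_{H^1}\lesssim\|u_x\|_2,\qquad |f_i|\lesssim|w|^2+\|u_x\|_2^2,\\ \|f_i\|_2\lesssim\|u\|_{H^1}\|u_x\|_2,\qquad \|f_i\|_1\lesssim\|u\|_2\|u_x\|_2+\|u\|_3^3 .\end{gathered}\tag{12}$$

The pointwise bound follows from (10), from $|N|\lesssim|u|^2+|u_x|^2$, and from $|u(x-y)|^2\le2|u(x)|^2+2|y|\|u_x\|_2^2$. For the last two bounds, write

$$q(w)-\bar N=[q(w)-q(u)]+[q(u)-\rho*q(u)]-\rho*(N-q(u)),$$

$$\partial_x\bar N=\rho*\partial_xq(u)+\rho'*(N-q(u)),$$

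and apply (2) and (10) to each term.

**Lemma 6.** *If $\lambda_i$ is simple, then $W_i$ is bounded on $\mathbb R\times[1,\infty)$.*

*Proof.* For real $K$ let $\phi=e^{KW_i}$. By (11),

$$L_i\phi=\phi\big(K(f_i-q^i(w))-\mu_iK^2w_i^2-K^2w_ig_i\big)+K\partial_x(\phi g_i).$$

We have $\|g_i\|_\infty^2\lesssim Y$. Since $\lambda_i$ is simple, we also have $|w|^2\lesssim w_i^2+\sum_{j\not\sim i}\bar e_j+Y$. For $|K|$ large, the negative term absorbs all multiples of $w_i^2$, so

$$L_i\phi\le C_K\,\phi\Big(\sum_{j\not\sim i}\bar e_j+Y\Big)+K\partial_x(\phi g_i).$$

Let $S$ be the supremum of $\phi$ on $\mathbb R\times[T,t]$; it is finite. For $T\le\tau\le t$,

$$\|\partial_x\mathcal D_i^T[\phi g_i](\tau)\|_\infty\lesssim S\int_T^\tau\min\{(\tau-s)^{-1/2},(\tau-s)^{-3/4}\}\,Y(s)^{1/2}\,ds\lesssim S\,E(T)^{1/2}.$$

Here we used $Y\lesssim E(T)$ for $\tau-s\le1$, and Cauchy–Schwarz for $\tau-s\ge1$. Duhamel's formula and Lemma 5 now give

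$$S\le\|\phi(T)\|_\infty+C_K\big(E(T)+E(T)^{1/2}\big)S.$$

Since $E\to0$, we can fix $T$ so that $S\le2\|\phi(T)\|_\infty$ for all $t$. Using both signs of $K$ proves the lemma. ∎

If $\kappa_i\ne0$, then $\lambda_i$ is simple by (H). So $e^{\kappa_iW_i}\simeq1$ for every $i$. Define

$$\Phi_i=h_i(W_i),\qquad \tilde q^i(w)=q^i(w)-c_iw_i^2 .$$

This transformation removes the self-interaction exactly:

$$L_i\Phi_i=e^{\kappa_iW_i}\big(-\tilde q^i(w)+f_i+\partial_xg_i\big).\tag{13}$$

When $\kappa_i\neq0$, the identity $\int w_i^4=-3\int W_iw_i^2\partial_xw_i$ gives $\|w_i^2\|_2\lesssim\|\partial_xw_i\|_2$. Hence, for every $i$,

$$|\partial_x\Phi_i|\simeq|w_i|,\qquad \|\partial_x^2\Phi_i\|_2\lesssim\|u_x\|_2.\tag{14}$$

**Lemma 7.** *Let $J(t)=\int_{T_0}^ts^{-1/2}E(s)\,ds$ and $Z_i(t)=\Phi_i(t)-G_i(t-1)*\Phi_i(1)$. Then $\|Z_i(t)\|_2\lesssim1+J(t)$ for $t\ge T_0$.*

*Proof.* On $[1,T_0]$ the right side of (13) is bounded in $L^2$, so this interval contributes $O(1)$.

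For $t\ge T_0$, the argument for (12) gives $\|\tilde q^i(w)-\rho*\tilde q^i(u)\|_2\lesssim(EY)^{1/2}$. Moreover $|\tilde q^i(u)|\lesssim\sum_{j\not\sim i}e_j+X$. So the right side of (13) equals $S_1+S_2+\partial_xS_3$, where $S_3=e^{\kappa_iW_i}g_i$ and

$$|S_1|\lesssim\sum_{j\not\sim i}\bar e_j,\qquad \|S_2\|_2\lesssim\|X\|_2+(EY)^{1/2},\qquad \|S_3\|_2^2\lesssim Y.$$

By the energy estimate for the heat equation, $\partial_xS_3$ contributes $O(1)$.

By Lemmas 4 and 5, the part of $S_1+S_2$ in a time interval $[T,\min(2T,t)]$ contributes $O(T^{1/2}E(T))$. Sum over $T=2^kT_0<t$. Since $E$ is nonincreasing, the sum is $O(1+J(t))$. ∎

## 4. Proof of Theorem 1(b)

**Decay.** Since $\partial_x\Phi_i(1)\in L^1$, Lemma 7 gives, for $h\ge1$,

$$\|\Phi_i(\cdot+h,t)-\Phi_i(\cdot,t)\|_2\lesssim h^{1/2}+J(t).$$

Apply the inequality $\|f_x\|_2\le h^{-1}\|f(\cdot+h)-f\|_2+h\|f_{xx}\|_2$ to $\Phi_i$. With (3), (10) and (14), this yields

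$$E\le C\big(h^{-1}+h^{-2}J^2\big)-C_1h^2E'.$$

For large $t$ choose $h$ by $C_1h^2=t/2$. Then $(t^2E)'\le C(t^{1/2}+J^2)$. Since $J$ is nondecreasing,

$$E(t)\lesssim t^{-1/2}+t^{-1}J(t)^2.\tag{15}$$

Part (a) gives $J=o(t^{1/2})$. So, for large $t$,

$$J'=t^{-1/2}E\le\frac Ct+\frac{CJ^2}{t^{3/2}}\le\frac Ct+\frac J{4t}.$$

Thus $J\lesssim t^{1/4}$. Then (15) gives $E\lesssim t^{-1/2}$, and consequently $J\lesssim\log(2t)$.

It follows that $\int_{t/2}^tY\lesssim t^{-1/2}$, so $Y(s)\lesssim t^{-3/2}$ for some $s\in[t/2,t]$. Using $\|u\|_\infty^2\lesssim(EY)^{1/2}$ and Hölder's inequality, we get $\int_{t/2}^t(\|u\|_\infty^2+Y^{2/3})\lesssim1$. The last inequality in (3) then gives $Y(t)\lesssim t^{-3/2}$. In particular,

$$\|u\|_2\lesssim t^{-1/4},\qquad\|u\|_\infty\lesssim t^{-1/2},\qquad\|u_x\|_2\lesssim t^{-3/4}.\tag{16}$$

**Convergence.** For a function at time $t$ define

$$[\![f]\!]=\|f_x\|_2+t^{-1/4}\|f\|_\infty .$$

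This norm satisfies $[\![fg]\!]\le t^{1/4}[\![f]\!]\,[\![g]\!]$. Put

$$\Gamma_i=\Phi_i-\Phi_i^0,\qquad D_i=W_i-\Theta_i,\qquad R_i=\partial_xD_i=w_i-\theta_i .$$

If $\kappa_i=0$, then $D_i=\Gamma_i$. Otherwise $\Phi_i$ and $\Phi_i^0$ stay in a compact part of the domain of $h_i^{-1}$, and every smooth function of $(\Phi_i,\Phi^0_i)$ has norm $[\![\cdot]\!]\lesssim t^{-1/4}$. In both cases Taylor's formula gives

$$|D_i|\lesssim|\Gamma_i|,\qquad[\![D_i]\!]\lesssim[\![\Gamma_i]\!],\qquad[\![D_i-e^{-\kappa_i\Theta_i}\Gamma_i]\!]\lesssim t^{1/4}[\![\Gamma_i]\!]^2.\tag{17}$$

We have $\Gamma_i(t)=G_i(t-1)*\Gamma_i(1)+Z_i(t)$. Interpolating between $\|Z_i\|_2\lesssim\log(2t)$ and $\|\partial_x^2Z_i\|_2\lesssim t^{-3/4}$ gives

$$[\![Z_i]\!]\lesssim t^{-3/8}\log(2t)\lesssim t^{-1/3}.\tag{18}$$

The function $\Gamma_i(1)$ vanishes at $\pm\infty$, and its derivative is integrable with zero integral. Hence $[\![G_i(t-1)*\Gamma_i(1)]\!]=o(t^{-1/4})$. By (10), (17) and (18), $\|u_i-\theta_i\|_2=o(t^{-1/4})$. Interpolation with (16) gives the other values of $p$. ∎

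## 5. Proof of Theorem 1(c)

The moment assumption implies $\Gamma_i(1)\in L^1\cap H^1$. Therefore

$$[\![G_i(t-1)*\Gamma_i(1)]\!]\lesssim t^{-3/4}.\tag{19}$$

### 5.1 Linear estimates

The standard heat kernel bounds give

$$\begin{aligned}[\![G_i(t-s)*a]\!]&\lesssim(t-s)^{-3/4}\|a\|_1,\\ [\![G_i(t-s)*b_x]\!]&\lesssim\min\{(t-s)^{-1}\|b\|_2,\ (t-s)^{-1/2}\|b_x\|_2\}.\end{aligned}\tag{20}$$

For $0<\delta<\frac12$, call a source *$\delta$-negligible* if it has the form $a+b_x$ with

$$\|a\|_1\lesssim t^{-1+\delta},\qquad\|b\|_2\lesssim t^{-3/4+\delta},\qquad\|b_x\|_2\lesssim1 .$$

By (12) and (16), this class contains $f_i+\partial_xg_i$ and is preserved by multiplication by $e^{\kappa_iW_i}$. Every $\delta$-negligible source $S$ satisfies

$$\|\mathcal D_i[S]\|_\infty\lesssim t^{-1/2+\delta},\qquad[\![\mathcal D_i[S]]\!]\lesssim t^{-3/4+\delta}\log(2t).\tag{21}$$

The first bound uses $\|G_i(\tau)\|_\infty\lesssim\tau^{-1/2}$ and $\|\partial_xG_i(\tau)\|_2\lesssim\tau^{-3/4}$. The second uses (20), taking the second entry of the minimum when $t-s<t^{-2}$.

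**Lemma 8.** *Let $\lambda\ne\lambda_i$. For $m=1,2$ suppose that $(\partial_t+\lambda\partial_x)v_m=\partial_x\zeta_m$, with $\|v_m\|_2\lesssim t^{-1/4}$ and $\|\partial_xv_m\|_2+\|\zeta_m\|_2\lesssim t^{-3/4}$. Then*
$$[\![\mathcal D_i^T[v_1v_2](t)]\!]\lesssim t^{-1/4}T^{-1/2}\qquad(1\le T\le t).$$

*Proof.* Let $p=v_1v_2$. Then $L_ip=(\lambda_i-\lambda)p_x+b_x+a$, where

$$b=v_1\zeta_2+v_2\zeta_1-\mu_ip_x,\qquad a=-\zeta_1\partial_xv_2-\zeta_2\partial_xv_1 .$$

At time $s$ we have $\|p\|_1\lesssim s^{-1/2}$, $\|p\|_2\lesssim s^{-3/4}$, $\|b\|_1\lesssim s^{-1}$ and $\|a\|_1\lesssim s^{-3/2}$. Duhamel's formula gives

$$(\lambda_i-\lambda)\,\partial_x\mathcal D_i^T[p]=p(t)-G_i(t-T)*p(T)-\partial_x\mathcal D_i^T[b]-\mathcal D_i^T[a].$$

The $L^2$ norm of the right side is at most a constant times

$$t^{-3/4}+\min\{T^{-3/4},(t-T)^{-1/4}T^{-1/2}\}+\int_T^t\big((t-s)^{-3/4}s^{-1}+(t-s)^{-1/4}s^{-3/2}\big)ds,$$

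which is $O(t^{-1/4}T^{-1/2})$. Its $L^1$ norm is at most a constant times $T^{-1/2}+\int_T^t(t-s)^{-1/2}s^{-1}ds\lesssim T^{-1/2}$. Since $\mathcal D_i^T[p]\in L^1$, this bounds $\|\mathcal D_i^T[p]\|_\infty$. ∎

The hypotheses hold with $\lambda=\lambda_j$ for $w_j$, by (11), (12) and (16). They also hold for $\theta_j$, and for $\psi_{j,\ell}$, which solves $L_j\psi+2c_j(\theta_j\psi)_x=0$.

**Lemma 9.** *Let $p(x,t)=t^{\gamma_\ell-3/2}\Pi((x-\lambda t)/\sqrt t)$ with $\Pi$ a Schwartz function, and let $\Delta=\lambda-\lambda_i\ne0$ have sign $\pm$. Then*
$$\Big[\!\!\Big[\mathcal D_i[p]-|\Delta|^{-\gamma_\ell}\Big(\int\Pi\Big)\Psi^\pm_{i,\ell}\Big]\!\!\Big]\lesssim t^{-3/4}\log(2t).$$

*Proof.* In a moving frame we may assume $\lambda_i=0$. Write $\gamma=\gamma_\ell\le\frac12$. Then

$$|\Delta|^{-\gamma}\Psi^\pm_{i,\ell}=\int_0^\infty s^{\gamma-1}G_i(x-\Delta s,t)\,ds .$$

The part $s<1$ is the heat evolution of a fixed $L^1$ function. The part $s>t$ is the heat evolution of a function whose supremum and total variation are $O(t^{-1/2})$. Both parts have norm $O(t^{-3/4})$.

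It remains to estimate $\mathcal D_i[p]-\hat\Pi(0)\int_1^ts^{\gamma-1}G_i(x-\Delta s,t)\,ds$. Its Fourier transform is $\int_1^te^{-\mathrm i\xi\Delta s}A(s)\,ds$, where

$$A(s)=s^{\gamma-1}e^{-\mu_i\xi^2t}\big(\Omega(\xi\sqrt s)-\Omega(0)\big),\qquad\Omega(z)=e^{\mu_iz^2}\hat\Pi(z).$$

For $z^2\le\xi^2t$,

$$e^{-\mu_i\xi^2t}|\Omega'(z)|\lesssim e^{-\mu_i(\xi^2t-z^2)}(1+z^2)^{-2}\lesssim(1+\xi^2t)^{-2}.$$

Hence $|A(s)|+s|A'(s)|\lesssim|\xi|(1+\xi^2t)^{-2}$ on $[1,t]$. One integration by parts in $s$ bounds the Fourier transform by $C\log(2t)(1+\xi^2t)^{-2}$. Plancherel's theorem and Fourier inversion finish the proof. ∎

### 5.2 The iteration

Fix $N\ge1$, and put $\Lambda_i=\sum_{\ell\le N}\Lambda_{i,\ell}$ and $\psi_i=\sum_{\ell\le N}\psi_{i,\ell}$. By scaling,

$$[\![\Lambda_{i,\ell}]\!]+\|\psi_{i,\ell}\|_2\lesssim t^{-3/4+2^{-\ell-1}}\le t^{-1/2}.\tag{22}$$

For $0<\beta<\frac12$, let $\mathrm P(\beta)$ be the statement

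$$[\![\Gamma_i-\Lambda_i]\!]\lesssim t^{-3/4+\beta}\quad\text{for all }i.$$

By (18), (19) and (22), $\mathrm P(5/12)$ holds. We shall show that

$$\mathrm P(\beta)\ \Longrightarrow\ \mathrm P(\beta')\qquad\text{whenever}\quad\beta'>\max\Big\{2\beta-\frac12,\ \frac\beta{1+2\beta},\ 2^{-N-2}\Big\}.\tag{23}$$

Assume $\mathrm P(\beta)$, and choose $\delta$ with $\max\{2\beta-\frac12,0\}<\delta<\min\{\beta,\beta'\}$. Below, "negligible" means $\delta$-negligible. By (22), $[\![\Gamma_i]\!]\lesssim t^{-1/2+\delta/2}$. So (17) gives

$$\|D_i\|_\infty\lesssim1,\qquad\|R_i\|_2^2\lesssim t^{-1+\delta},\qquad\|w_i-\theta_i-\psi_i\|_2\lesssim t^{-3/4+\beta}.\tag{24}$$

**Step 1: the primitives away from their rays.** Fix $\varepsilon>0$ smaller than one third of every nonzero gap $|\lambda_j-\lambda_k|$. We claim that

$$|D_i(x,t)|\lesssim t^{-1/2+\delta}\qquad\text{if }|x-\lambda_it|\ge\varepsilon t.\tag{25}$$

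In (13), use $|\tilde q^i(w)|\lesssim|\theta|^2+|R|^2$. By (19), (21) and (24),

$$|\Gamma_i|\lesssim t^{-1/2+\delta}+\sum_k\mathcal D_i[\theta_k^2].$$

With $\mu=\max_j\mu_j$, convolution of Gaussians gives

$$\mathcal D_i[\theta_k^2](x,t)\lesssim\int_1^t(st)^{-1/2}\exp\Big(-\frac{(x-\lambda_it-(\lambda_k-\lambda_i)s)^2}{4\mu t}\Big)ds.$$

If $|x-\lambda_it|\ge\varepsilon t$, the range $|\lambda_k-\lambda_i|s\le\varepsilon t/2$ contributes an exponentially small amount. In the remaining range, $k\not\sim i$ and $s\gtrsim t$, so the integral is $O(t^{-1/2})$. This proves (25).

**Step 2: products with different speeds are negligible.** For $j\not\sim k$ write

$$w_jw_k=R_jR_k+\theta_j\theta_k+\theta_kR_j+\theta_jR_k .$$

The first term is negligible by (24), and the second is exponentially small. For the third,

$$\theta_kR_j=\partial_x(\theta_kD_j)-D_j\,\partial_x\theta_k .$$

Both $\theta_k$ and $\partial_x\theta_k$ are exponentially small where $|x-\lambda_jt|<\varepsilon t$. So (24) and (25) give

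$$\|\theta_kD_j\|_2\lesssim t^{-3/4+\delta},\qquad\|D_j\partial_x\theta_k\|_1\lesssim t^{-1+\delta},\qquad\|\partial_x(\theta_kD_j)\|_2\lesssim1 .$$

The fourth term is symmetric to the third.

**Step 3: freezing the Cole–Hopf factor.** Let $j\sim k\not\sim i$, and let $\omega_{ij}$ be $\omega_i^\pm$ according to the sign of $\lambda_j-\lambda_i$. Where $|x-\lambda_jt|\le\varepsilon t$, the function $e^{\kappa_i\Theta_i}$ is exponentially close to $\omega_{ij}$. By (25), $|e^{\kappa_iW_i}-\omega_{ij}|\lesssim t^{-1/2+\delta}$ there. Since $|w_jw_k|\lesssim\theta_j^2+\theta_k^2+|R|^2$, we obtain

$$\|(e^{\kappa_iW_i}-\omega_{ij})w_jw_k\|_1\lesssim t^{-1+\delta}.$$

Combining Steps 2 and 3 with (13), (19) and (21) gives

$$\Big[\!\!\Big[\Gamma_i+\sum_{j\sim k\not\sim i}\omega_{ij}\,q^i_{jk}\,\mathcal D_i[w_jw_k]\Big]\!\!\Big]\lesssim t^{-3/4+\delta}\log(2t).\tag{26}$$

**Step 4: replacing the remaining sources by profiles.** For $j\sim k\not\sim i$, let $S=w_jw_k-\sum_{\ell=1}^{N+1}p_\ell^{jk}$. Then

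$$S=w_jw_k-(\theta_j+\psi_j)(\theta_k+\psi_k)+\psi_j\psi_k,$$

so $\|S\|_1\lesssim t^{-1+\beta}$ by (22) and (24).

Split the Duhamel integral at $T=t^{1/(1+2\beta)}$. Before $T$, use (20). After $T$, apply Lemma 8 to each product in $S$. This gives

$$[\![\mathcal D_i[S]]\!]\lesssim t^{-3/4}T^\beta+t^{-1/4}T^{-1/2}=2\,t^{-\frac34+\frac\beta{1+2\beta}}.$$

Each $p^{jk}_\ell$ has the form required in Lemma 9. By that lemma and the definition (4),

$$\Big[\!\!\Big[\Lambda_{i,\ell}+\sum_{j\sim k\not\sim i}\omega_{ij}\,q^i_{jk}\,\mathcal D_i[p^{jk}_\ell]\Big]\!\!\Big]\lesssim t^{-3/4}\log(2t).$$

Insert these two estimates into (26), and bound $\Lambda_{i,N+1}$ by (22). This proves (23).

**Conclusion.** On $(0,\frac12)$, the first two entries of the maximum in (23) are continuous and strictly less than $\beta$. So the infimum of all $\beta$ for which $\mathrm P(\beta)$ holds is at most $2^{-N-2}$. By (10), (16) and (24),

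$$\Big\|u_i-\theta_i-\sum_{\ell\le N}\psi_{i,\ell}\Big\|_2\lesssim t^{-3/4+\beta}\qquad\text{for every }\beta>2^{-N-2}.\tag{27}$$

Apply this with $N+1$ in place of $N$, and bound $\psi_{i,N+1}$ by (22). This gives (5) for every $N\ge0$. ∎

## 6. Proof of Theorem 2

We use Kawashima's energy method for (6) in two cases.

- **Case A.** Here $y\in C_tH^2$ and $y^{II}\in L^2_{\rm loc}H^3$. Put $\epsilon(t)=\|y\|_\infty+\|y_x\|_{H^1}$.
- **Case B.** The equation for $y^I$, solved for $y^I_t$, is linear with constant coefficients. Here $y\in C_tH^1$ and $y^{II}\in L^2_{\rm loc}H^2$. Put $\epsilon(t)=\|y\|_\infty+\|y_x\|_2$.

We show that (3) holds on any time interval on which $\epsilon(t)$ is below a constant depending only on the system. In this section $\|\cdot\|$ is the $L^2$ norm and $\partial=\partial_x$. Top-order identities are justified by mollification as usual.

**Energy inequalities.** Multiplying (6) by $A^0(0)A^0(y)^{-1}$ gives

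$$A^0(0)y_t+A^1(0)y_x-(0,b(0)y^{II}_{xx})=\mathcal N.$$

For $k\ge1$, the Gagliardo–Nirenberg–Moser inequalities give

$$\|\partial^{k-1}\mathcal N\|\lesssim\|y\|_\infty\big(\|\partial^ky\|+\|\partial^{k+1}y^{II}\|\big)+\|y^{II}_x\|_\infty\|\partial^ky\|.\tag{28}$$

Define

$$\begin{array}{lll}\text{Case A:}&H_k=\int\partial^ky\cdot A^0(y)\partial^ky,&\sigma=\|y_x\|_\infty+\|y^{II}_{xx}\|_\infty,\\[1mm] \text{Case B:}&H_k=\int\partial^ky\cdot A^0(0)\partial^ky,&\sigma=\|y\|_\infty^2+\|y^{II}_x\|_\infty^2 .\end{array}$$

For $\epsilon$ small, and $k\ge1$ within the regularity of the solution,

$$H_k'+c\|\partial^{k+1}y^{II}\|^2\le C\sigma\|\partial^ky\|^2.\tag{29}$$

In Case B, $\mathcal N^I=0$, so (29) follows from one integration by parts and (28).

In Case A, solve (6) for $y_t$, apply $\partial^k$, and pair with $A^0(y)\partial^ky$. The derivatives of $A^0$ and $A^1$ and the first-order commutator contribute $O((\|y_t\|_\infty+\|y_x\|_\infty)\|\partial^ky\|^2)$, and $\|y_t\|_\infty\lesssim\sigma$. After one integration by parts, the remaining errors are

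$$O\Big(\|y_x\|_\infty\|\partial^ky\|\big(\|\partial^{k+1}y^{II}\|+\|y_x\|_\infty\|\partial^ky\|\big)\Big).$$

Young's inequality gives (29).

By [14], the eigenvector condition provides a constant matrix $K$ such that $KA^0(0)$ is skew-symmetric and the symmetric part of $KA^1(0)+\operatorname{diag}(0,b(0))$ is positive definite. For $k\ge0$ let $I_k=\int\partial^{k+1}y\cdot KA^0(0)\partial^ky$. By (28),

$$I_k'+c\|\partial^{k+1}y\|^2\le C\|\partial^{k+1}y^{II}\|_{H^1}^2+C\sigma\|\partial^{k+1}y\|^2.\tag{30}$$

For $k\ge1$ and small $a>0$, the functional $Y_k=H_k+H_{k+1}+aI_k\simeq\|\partial^ky\|_{H^1}^2$ therefore satisfies

$$Y_k'+c\,\mathsf D_k\le C\sigma Y_k,\qquad\mathsf D_k=\|\partial^{k+1}y\|^2+\|\partial^{k+2}y^{II}\|^2.\tag{31}$$

**Verification of (3).** In Case A take $Y=Y_1$ and $\mathsf D=\mathsf D_1$; then $\sigma\lesssim(Y\mathsf D)^{1/4}+\mathsf D^{1/2}$. In Case B take $Y=H_1$ and $\mathsf D=\|y^{II}_{xx}\|^2$; then $\sigma\lesssim\|y\|_\infty^2+(Y\mathsf D)^{1/2}$. In both cases Young's inequality gives

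$$Y'+c\,\mathsf D\le C\big(\|u\|_\infty^2+Y^{2/3}\big)Y.\tag{32}$$

The entropy satisfies $\frac d{dt}\int\eta\le-c\|y^{II}_x\|^2+C\epsilon\|y_x\|^2$. Put $E=\int\eta+Y+a'I_0$, choosing first $a'$ and then $\epsilon$ small. By (30) and (32),

$$E'\le-c(\|y_x\|^2+\mathsf D)\le-c'Y .$$

Since $E\simeq\|u\|^2+Y$, this proves (3).

**Part (i).** The Cauchy problem for (6) is locally solvable in the class of Case A, for a time controlled by the $H^2$ norm [5]. In this case $E\simeq\|u\|_{H^2}^2$. So for small $H^2$ data the inequality $E'\le0$ keeps $\epsilon$ small and continues the solution globally. The solution is dissipative.

**Part (ii).** With $y^I=v-1$ and $y^{II}=(\mathsf u,\vartheta-1)$, the system is of Kawashima type with $A^0=\operatorname{diag}(R\vartheta/v^2,1,c_v/\vartheta)$. It is strictly hyperbolic, so (H) holds.

We use [9, Lemmas 1.1 and 1.2, Theorem 1.1], which includes earlier results of Kazhikhov and Jiang. For the stated data there is a unique global solution, with the regularity of Case B. Moreover, $v$ and $\vartheta$ stay between positive constants, and $\|y\|_\infty+\|y_x\|_2\to0$. Case B therefore applies for large $t$, and the solution is dissipative.

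**Proof of (7).** Section 4 gives $Y\lesssim t^{-3/2}$, and then (32) gives $\int_t^{2t}\mathsf D\lesssim t^{-3/2}$. Hence $\int_t^{2t}\sigma\lesssim1$ in both cases.

Fix $k\ge1$ and a large constant $A$. Since $\epsilon\to0$, (31) holds for large $t$. Splitting frequencies at a large multiple of $t^{-1/2}$ gives, for large $t$,

$$\frac AtY_k\le c\,\mathsf D_k+C_At^{-k-1}\|y\|^2 .$$

Therefore

$$Y_k'+\frac AtY_k\le C\sigma Y_k+C_At^{-k-3/2}.$$

We have $\exp(C\int_s^t\sigma)\lesssim(t/s)^{A_0}$, with $A_0$ independent of $A$. Choosing $A>A_0+k+1$, Gronwall's inequality yields $Y_k\lesssim t^{-k-1/2}$. Hence $\|\partial^ku\|\lesssim t^{-1/4-k/2}$ for all $k$.

The profiles obey the same bounds. Interpolate these bounds, at a sufficiently high order, with (27) for $N+1$ terms and some $\beta<2^{-N-2}$. This gives (7) with $N+1$ terms in the sum. The term $\psi_{i,N+1}$ obeys the bound in (7) by scaling, so it can be dropped. ∎

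## 7. Proof of Theorem 3

For the $p$-system, $\lambda_{1,2}=\mp\lambda$, $\mu_i=\mu=\nu/2$, and $q^i(u)=c(u_1-u_2)^2$ with $c=P''(1)/(4\lambda^2)$. Thus $\kappa_i=\kappa=-c/\mu$ and $z_i=\kappa M_i$.

Only $d_{1,\ell}:=d^+_{1,\ell}$ and $d_{2,\ell}:=d^-_{2,\ell}$ can be nonzero. Since $M_1M_2\ne0$, both $d_{1,1}$ and $d_{2,1}$ are nonzero. By (4),

$$d_{2,\ell+1}=-c\,(2\lambda)^{-\gamma_{\ell+1}}\,\mathcal I^+_{1,\ell}\,d_{1,\ell},\qquad d_{1,\ell+1}=-c\,e^{z_1}(2\lambda)^{-\gamma_{\ell+1}}\,\mathcal I^-_{2,\ell}\,d_{2,\ell},$$

where $\mathcal I^\pm_{i,\ell}=2\int\theta_i\,\partial_x(e^{-\kappa\Theta_i}\Psi^\pm_{i,\ell})\,dx$ at $t=1$.

Drop the index $i$ and centre the Gaussian $G$ at the origin. Write $h=h_i(M_i)$ and $\mathcal G(x)=\int_{-\infty}^xG$. Then

$$e^{-\kappa\Theta}=\frac\theta{hG},\qquad\theta=\frac{hG}{1+(e^z-1)\mathcal G}.$$

Two integrations by parts give $\mathcal I^\pm_\ell=h^{-1}\int\theta^2\,\partial_x(\Psi^\pm_\ell/G)$. Since $G(x\mp y)/G(x)=e^{(\pm2xy-y^2)/(4\mu)}$, this becomes

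$$\mathcal I^\pm_\ell=\pm\frac h{2\mu}\int\frac{G(x)}{(1+(e^z-1)\mathcal G(x))^2}\int_0^\infty y^{\gamma_\ell}G(x\mp y)\,dy\,dx .$$

The integrand is positive, so no $d_{i,\ell}$ vanishes. Hence $\|\psi_{i,N+1}(t)\|_2$ is a positive multiple of $t^{-3/4+2^{-N-2}}$. Together with (5) at order $N+1$, this proves sharpness.

As $\ell\to\infty$, the inner integral tends to $\mathcal G(x)$ for the upper sign and to $1-\mathcal G(x)$ for the lower sign. Use dominated convergence and take $\mathcal G$ as the integration variable. With $a=e^z-1=\kappa h$,

$$\int_0^1\frac{s\,ds}{(1+as)^2}=\frac{z-1+e^{-z}}{a^2},\qquad\int_0^1\frac{(1-s)\,ds}{(1+as)^2}=\frac{e^z-1-z}{a^2}.$$

Since $\mu\kappa=-c$, we obtain

$$-c\,e^{z_1}\mathcal I^+_{1,\ell}\to\tfrac12\mathfrak f(z_1),\qquad-c\,\mathcal I^-_{2,\ell}\to\tfrac12\mathfrak f(-z_2).$$

Therefore $|d_{i,\ell+2}/d_{i,\ell}|\to\varrho/4$.

Finally, as $\gamma\to0$, the probability measures $\gamma y^{\gamma-1}dy$ on $(0,1)$ converge to $\delta_0$. On $(1,\infty)$, the same density has supremum and variation $O(\gamma)$. So for fixed $t$ we have $[\![\gamma_\ell\Psi^\pm_{i,\ell}-G_i]\!]\to0$, and

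$$\frac{\|\psi_{i,\ell}(t)\|_2}{2^\ell|d_{i,\ell}|}\longrightarrow\frac{\|\partial_x\theta_i(t)\|_2}{|h_i(M_i)|}>0 .$$

It follows that $\|\psi_{i,\ell+2}(t)\|_2/\|\psi_{i,\ell}(t)\|_2\to\varrho$. The ratio test completes the proof. ∎

Data of arbitrarily small $H^2$ norm can have any prescribed masses. By Theorem 2(i), both alternatives in Theorem 3 therefore occur for actual solutions.

## References

1. G. van Baalen, N. Popović, C. E. Wayne, *Long tails in the long time asymptotics of quasi-linear hyperbolic-parabolic systems of conservation laws*, SIAM J. Math. Anal. 39 (2008); arXiv:math/0703273.
2. I-L. Chern, *Multiple-mode diffusion waves for viscous nonstrictly hyperbolic conservation laws*, Comm. Math. Phys. 138 (1991).
3. I-L. Chern, T.-P. Liu, *Convergence to diffusion waves of solutions for viscous conservation laws*, Comm. Math. Phys. 110 (1987); erratum, 120 (1989).
4. Ya. I. Kanel', *On a model system of equations of one-dimensional gas motion*, Differ. Uravn. 4 (1968).
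5. S. Kawashima, *Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics*, thesis, Kyoto University, 1983.
6. S. Kawashima, *Large-time behaviour of solutions to hyperbolic-parabolic systems of conservation laws and applications*, Proc. Roy. Soc. Edinburgh A 106 (1987).
7. S. Kawashima, Y. Shizuta, *On the normal form of the symmetric hyperbolic-parabolic systems associated with the conservation laws*, Tohoku Math. J. 40 (1988).
8. K. Koike, *Time-asymptotic expansion with pointwise remainder estimates for 1D viscous compressible flow*, Arch. Ration. Mech. Anal. 247 (2023).
9. J. Li, Z. Liang, *Some uniform estimates and large-time behavior of solutions to one-dimensional compressible Navier–Stokes system in unbounded domains with large data*, Arch. Ration. Mech. Anal. 220 (2016); arXiv:1404.2214.
10. J. Li, Z. Liu, *Stability and optimal decay of viscous contact waves under large perturbations*, arXiv:2611.11528 (2026).
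11. R. Li, G. Wang, X. Song, L. Xu, *Limiting pointwise decay for the compressible isentropic Navier–Stokes equations*, arXiv:2609.11707 (2026).
12. T.-P. Liu, Y. Zeng, *Large time behavior of solutions for general quasilinear hyperbolic-parabolic systems of conservation laws*, Mem. Amer. Math. Soc. 125 (1997).
13. M. E. Schonbek, *$L^2$ decay for weak solutions of the Navier–Stokes equations*, Arch. Ration. Mech. Anal. 88 (1985).
14. Y. Shizuta, S. Kawashima, *Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation*, Hokkaido Math. J. 14 (1985).
15. Z. Xin, J. Xu, *Optimal decay for the compressible Navier–Stokes equations without additional smallness assumptions*, arXiv:1812.11714.
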